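\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pds}{\partial^{=*}}

\title{Hitting Sets Without Wronskians:\\ Logarithms at a Generic Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, in characteristic zero, the $n$-variate polynomials whose partial derivatives span a space of dimension at most $r$ are hit by an explicit curve of degree less than $nr^2$. This is the main theorem of Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri and Sinhababu~\cite{BLMSSS26}.

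The same argument proves their theorem on noncommutative ABPs. For ABPs of size $s$, it gives a hitting set consisting of $ns$ tuples of $s\times s$ matrices.

The earlier proof expands logarithms around the origin and controls the order of vanishing through a Wronskian. We expand them around a generic point. There, dividing and differentiating as in Descartes' rule of signs bounds the order by $r-1$ directly. The proofs of both theorems use no determinant and no external result.

\medskip
\textbf{AI disclosure:} This note, including its proofs, was written by an AI model.
\end{abstract}

\section{Introduction}

Polynomial identity testing (PIT) asks whether an algebraic circuit computes the zero polynomial. A whitebox algorithm may inspect the circuit. A blackbox algorithm may only evaluate it, and so needs a \emph{hitting set}: a list of points such that every nonzero polynomial in the class is nonzero on at least one of them. A complexity measure that proves lower bounds for a class often leads to hitting sets for it as well. For one of the oldest such measures, the dimension of the space of partial derivatives, polynomial-size hitting sets were found only this year. This note simplifies their analysis.

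\paragraph{Depth-$3$ powering circuits:}
Write $\pds f$ for the span of $f$ and its partial derivatives of all orders. If $f$ is a linear combination of $s$ many $d$-th powers of linear polynomials, then $\dim\pds f\le s(d+1)$. For such circuits, Saxena~\cite{S08} gave a polynomial-time whitebox test, and quasipolynomial hitting sets followed in~\cite{ASS13,FS13,FSS14}. Bhardwaj et al.~\cite{BLMSSS26}, who credit the ideas to GPT-6 Astra, reached polynomial size by constructing a generator of degree $O(nr^2)$ for all $f$ with $\dim\pds f\le r$. We prove their theorem in the following form.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{BLMSSS26}}]\label{thm:main}
Let $\F$ have characteristic zero and let $n,r\ge1$. For $i\in[n]$ put
\[
G_i(t)=\sum_{k=1}^{r-1}\frac1k\Bigl(t^{nr}\prod_{j\in[n]\setminus\{i\}}(t+j)\Bigr)^{k}.
\]
Then $\deg G_i<nr^2$, and $f(G_1(t),\dots,G_n(t))\neq0$ for every nonzero $f\in\F[x_1,\dots,x_n]$ with $\dim\pds f\le r$.
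\end{theorem}

For polynomials of degree at most $d$, the values $t=0,1,\dots,dnr^2$ therefore give a hitting set. Our curve differs from the one in~\cite{BLMSSS26}, which truncates $\ln(1+it)$. For readers who want that particular curve, Appendix~\ref{sec:origin} derives its correctness from our main lemma.

\paragraph{Noncommutative algebraic branching programs:}
A noncommutative ABP of size $s$ is an acyclic graph on $s$ vertices, with a source and a sink, whose edges carry affine linear forms in noncommuting variables. It computes the sum, over source--sink paths, of the ordered product of the labels. Nisan~\cite{N91} proved lower bounds for this model, Raz and Shpilka~\cite{RS05} gave a whitebox test, and Forbes and Shpilka~\cite{FS13} gave a quasipolynomial hitting set of matrices. Polynomial-size constructions are due to OpenAI~\cite{OAI26a} (stated for formulas), Bhardwaj et al.~\cite{BLMSSS26} and Lu~\cite{Lu26}. Our argument covers this result too, without assuming homogeneity.

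\begin{theorem}[cf.\ {\cite[Theorem 1.2 and Corollary 1.3]{BLMSSS26}}]\label{thm:nc}
Let $\F$ have characteristic zero and let $n,s\ge1$. For $i\in[n]$, let $M_i(t)$ be the strictly lower triangular $s\times s$ matrix with entries
\[
M_i(t)_{m,k}=\frac{1}{m\,(t+i)^{m-k}}\qquad(0\le k<m<s).
\]
If a nonzero $f\in\F\langle x_1,\dots,x_n\rangle$ has a noncommutative ABP of size at most $s$, then $f(M_1(a),\dots,M_n(a))\ne0$ for some $a\in\{0,\dots,ns-1\}$.

Consequently $f(T_1,\dots,T_n)\neq0$ for the rational matrices $T_i=\bigoplus_{a=0}^{ns-1}M_i(a)$, which have dimension $ns^2$ and can be written down in time polynomial in $n$ and $s$.
\end{theorem}

\subsection{Proof overview}

Recall why a univariate polynomial with $r$ terms cannot vanish to order $r$ at a nonzero point. Divide it by one of its terms and differentiate. One term disappears, and the order of vanishing drops by at most one. After $r-1$ rounds a single term is left, and it does not vanish. The divisions cost nothing because the divisors have no zero or pole at the point in question.

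We run this argument on $f(x_1,\dots,x_n)$, thinking of $x_i$ as a logarithm of $t+i$. Differentiation then becomes the operator
\[
D=\partial_t+\sum_{i=1}^n\frac{1}{t+i}\,\partial_{x_i}
\]
on polynomials in $x$ with coefficients in $\F(t)$. Dividing by the leading coefficient and applying $D$ lowers the leading monomial. We never leave the $\F(t)$-span of $\pds f$, which has room for only $r$ leading monomials, so there are at most $r-1$ rounds.

The difficulty is that the divisors are now complicated rational functions of $t$, which could have zeros or poles at any point fixed in advance. So we do not fix a point. We keep $t$ as an indeterminate, substitute
\[
x_i\mapsto \ln(t+i)-\ln(t+i-u),
\]
and measure the order of vanishing in the new variable $u$. The divisors are now nonzero scalars, and their size is irrelevant. Hence the coefficient of $u^m$ is nonzero for some $m<r$. This coefficient is a form of degree $m$ in the fractions $1/(t+i)$, so a Kronecker substitution finishes the proof.

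\paragraph{Comparison with the earlier proofs:}
The proof of Theorem~\ref{thm:main} in~\cite{BLMSSS26}, the only one we know of, has five ingredients: (i) $D$ kills only constants; (ii) the logarithms are algebraically independent; (iii) linearly independent power series have a nonzero Wronskian~\cite{BD10}; (iv) the Wronskian of a basis of $\pds f$ is free of $x$; and (v) it is a rational function of degree $O(nr^2)$. We keep (i). The other four are replaced by the count of rounds just described and the final substitution.

For Theorem~\ref{thm:nc}, the proofs in~\cite{BLMSSS26,OAI26a} and the positive-characteristic version~\cite{OAI26b} combine an independence theorem with a determinantal multiplicity estimate in the style of Moura~\cite{M04}. Lu~\cite{Lu26} instead encodes the ABP in a larger differential system and proves a rigidity lemma using exterior powers, obtaining dimension $O(n^{3/2}s^2)$. In our proof, the same count of rounds serves both theorems.

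\subsection{Sources of the ideas}

The use of $D$, of logarithms, and of Chen's iterated integrals~\cite{C54} for these problems comes from~\cite{BLMSSS26,OAI26a}. Lemma~\ref{lem:constants} and its proof are those of \cite[Lemma 2.4]{BLMSSS26}, with the poles moved. A single round of dividing and differentiating is the classical way to refute a minimal relation, and it is used for that purpose in~\cite{DDMS11} and \cite[Lemma 2.3]{BLMSSS26}. Grenet, Koiran, Portier and Strozecki~\cite{GKPS11} iterate such rounds to count real roots and test identities. They pay for the growth of the intermediate coefficients, a cost that Koiran, Portier and Tavenas~\cite{KPT15} reduced using Wronskians.

It is also classical that an $r$-dimensional space of functions has vanishing orders $0,\dots,r-1$ at a general point. Shifting to a general point is familiar in PIT from rank concentration~\cite{ASS13,FSS14}, and Lu~\cite{Lu26} bounds the length of a chain of derivatives by a dimension over a rational function field. What we add is the observation that, once the logarithms are based at a generic point, counting the rounds already proves the theorems.

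\subsection*{Notation}

\begin{itemize}\itemsep0pt
\item $\F$ is a field of characteristic zero, $\K=\F(t)$, and $x=(x_1,\dots,x_n)$. For elements of $\K[x]$, degrees and monomials refer to $x$ alone.
\item Leading monomials are taken with respect to a fixed total order in which monomials of lower degree are smaller.
\item For $\varphi\in\K[[u]]$, $\ord\varphi$ is the least exponent of $u$ in $\varphi$, with $\ord0=\infty$. On polynomials and power series over $\K$, the operator $\partial_t$ acts coefficientwise.
\item We write $b_i=1/(t+i)$ for $i\in[n]$.
\end{itemize}

\section{The derivation and its evaluation map}\label{sec:derivation}

Let $D=\partial_t+\sum_{i=1}^n b_i\,\partial_{x_i}$, acting on $\K[x]$.

\begin{lemma}[$D$ kills no polynomial of positive degree]\label{lem:constants}
If $h\in\K[x]$ has degree $d\ge1$, then $Dh\ne0$.
\end{lemma}
\begin{proof}
Suppose $Dh=0$, and let $h_k$ be the homogeneous part of $h$ of degree $k$. In degrees $d$ and $d-1$ we get
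\[
\partial_th_d=0\qquad\text{and}\qquad \partial_th_{d-1}+\sum_{i=1}^n\frac{\partial_{x_i}h_d}{t+i}=0.
\]
The first equation says that $h_d$ has coefficients in $\F$. Expand the second as a Laurent series in $t+i$ and take the coefficient of $(t+i)^{-1}$. A $t$-derivative has no such term, so $\partial_{x_i}h_d=0$. This holds for all $i$, which is impossible for a nonzero form of positive degree.
\end{proof}

Define the $\K$-linear evaluation map $\Phi\colon\K[x]\to\K[[u]]$ by
\[
\Phi(g)=g(P_1,\dots,P_n),\qquad\text{where}\quad P_i=\sum_{k\ge1}\frac{(b_iu)^k}{k}.
\]
Let $\delta=\partial_t+\partial_u$, a derivation of $\K[[u]]$. Since $\partial_tb_i=-b_i^2$, we have
\[
\delta P_i=-\sum_{k\ge1}b_i^{k+1}u^k+\sum_{k\ge1}b_i^ku^{k-1}=b_i.
\]
The chain rule now gives
\begin{equation}\label{eq:chain}
\delta\,\Phi(g)=\Phi(Dg)\qquad\text{for all }g\in\K[x].
\end{equation}

\section{Dividing and differentiating}\label{sec:descent}

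\begin{lemma}[The order is less than the dimension]\label{lem:descent}
Let $f\in\F[x]$ satisfy $\dim\pds f\le r$, and let $W$ be the $\K$-span of $\pds f$. Then $\ord\Phi(g)<r$ for every nonzero $g\in W$.
\end{lemma}
\begin{proof}
The space $W$ has dimension at most $r$ over $\K$. It is closed under each $\partial_{x_i}$, and also under $\partial_t$, being spanned by polynomials free of $t$. So it is closed under $D$.

Start with $g_0=g$. As long as $g_j$ has positive degree, let $c_j\in\K$ be its leading coefficient and put
\[
g_{j+1}=D(g_j/c_j)\in W.
\]
By Lemma~\ref{lem:constants}, $g_{j+1}\neq0$. Its leading monomial is smaller than that of $g_j$, because $\partial_t$ kills the leading coefficient $1$ of $g_j/c_j$ and each $\partial_{x_i}$ lowers the degree. Polynomials with distinct leading monomials are linearly independent. So the process stops at some $m<r$, with $g_m$ a nonzero element of $\K$, and then $\ord\Phi(g_m)=0$.

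By \eqref{eq:chain}, $\Phi(g_{j+1})=\delta\bigl(\Phi(g_j)/c_j\bigr)$. Dividing by $c_j\in\K$ does not change the order, and $\delta$ lowers it by at most one. Hence $\ord\Phi(g_j)\le\ord\Phi(g_{j+1})+1$ for all $j<m$, and $\ord\Phi(g)\le m<r$.
\end{proof}

\section{Hitting sets for polynomials with few partial derivatives}\label{sec:hitting}

It remains to clear denominators and merge $t$ and $u$. Put $Q=\prod_{j=1}^n(t+j)$ and $Q_i=b_iQ$. For a form $H$ of degree $m$ over $\F$,
\begin{equation}\label{eq:clear}
Q^m\,H(b_1,\dots,b_n)=H(Q_1,\dots,Q_n)\in\F[t]\quad\text{has degree at most }m(n-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda(z)=\sum_{k=1}^{r-1}z^k/k$. Then $G_i=\lambda(t^{nr}Q_i)$, which has degree at most $(r-1)(nr+n-1)<nr^2$. Write
\[
f(\lambda(z_1),\dots,\lambda(z_n))=\sum_k H_k(z_1,\dots,z_n),
\]
with $H_k$ homogeneous of degree $k$. Since $P_i\equiv\lambda(b_iu)\pmod{u^r}$, the coefficient of $u^k$ in $\Phi(f)$ is $H_k(b_1,\dots,b_n)$ for $k<r$. By Lemma~\ref{lem:descent} and \eqref{eq:clear}, there is a least $m$ with $H_m(Q_1,\dots,Q_n)\ne0$, and $m<r$. Therefore
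\[
f(G_1,\dots,G_n)=\sum_k t^{nrk}H_k(Q_1,\dots,Q_n)\equiv t^{nrm}H_m(Q_1,\dots,Q_n)\pmod{t^{nr(m+1)}}.
\]
The last expression is a nonzero polynomial of degree at most $nrm+m(n-1)<nr(m+1)$. So $f(G_1,\dots,G_n)\ne0$.
\end{proof}

\section{Extension to noncommutative ABPs}\label{sec:nc}

On $\K\langle x\rangle$, the monomials are words, and we let $\partial_{x_i}$ be the $\K$-linear \emph{right derivative}. It sends a word $wx_i$ to $w$, and sends every word not ending in $x_i$ to zero. Define $D$ and $\pds f$ using these operators. They lower the degree by one, and they do not all kill a nonzero form of positive degree. The proof of Lemma~\ref{lem:constants} used nothing else about them, so that lemma holds in $\K\langle x\rangle$.

\subsection{The evaluation map}

For $\varphi\in\K[[u]]$, let $S_i\varphi$ be the series with constant term zero such that $\partial_u(S_i\varphi)=\varphi/(t+i-u)$. The operator $S_i$ is $\K$-linear, raises the order, and satisfies
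\[
S_i\,u^k=\sum_{m>k}\frac{b_i^{\,m-k}}{m}\,u^m .
\]
Thus it acts on $\K[[u]]/(u^s)$, in the basis $1,u,\dots,u^{s-1}$, by the matrix $M_i(t)$ of Theorem~\ref{thm:nc}. For $g\in\K\langle x\rangle$, put $\Psi(g)=g(S_1,\dots,S_n)\,1$.

\begin{lemma}[The order bound for $\Psi$]\label{lem:nc}
If $f\in\F\langle x\rangle$ is nonzero and $\dim\pds f\le r$, then $\ord\Psi(f)<r$.
\end{lemma}
\begin{proof}
The proof of Lemma~\ref{lem:descent} used three properties of $\Phi$: it is $\K$-linear, it sends $1$ to $1$, and it satisfies \eqref{eq:chain}. The first two hold for $\Psi$, so it suffices to show $\delta\Psi(g)=\Psi(Dg)$. We claim that
\[
\delta S_i\varphi=S_i\delta\varphi+b_i\cdot\varphi|_{u=0}.
\]
Indeed, both sides have constant term $b_i\cdot\varphi|_{u=0}$. Both also have $u$-derivative $(\delta\varphi)/(t+i-u)$, since $\delta$ commutes with $\partial_u$ and kills $t+i-u$.

In particular $\delta S_i1=b_i$, and $\delta$ commutes with every $S_j$ on series with constant term zero. So for any word $w$,
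\[
\delta\Psi(wx_i)=w(S_1,\dots,S_n)\,\delta S_i1=b_i\Psi(w)=\Psi(D(wx_i)).
\]
Also $\delta\Psi(1)=0=\Psi(D1)$. This proves the identity for words. It extends to $\K\langle x\rangle$ because $\delta(c\,\Psi(w))=(\partial_tc)\Psi(w)+c\,\Psi(Dw)=\Psi(D(cw))$ for $c\in\K$.
\end{proof}

\subsection{Obtaining the matrices}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
We first check the standard fact that $\dim\pds f\le s$. Let $f_v$ be the polynomial computed from the source to the vertex $v$. It is $1$ at the source. Elsewhere it is a sum of terms $f_{v'}\ell$, where $\ell=\alpha_0+\sum_i\alpha_ix_i$ labels an edge from $v'$ to $v$. Since $\partial_{x_i}(f_{v'}\ell)=\alpha_0\,\partial_{x_i}f_{v'}+\alpha_if_{v'}$, induction in topological order shows that the span of the $f_v$ is closed under right derivatives. It contains $f$, and hence $\pds f$.

By Lemma~\ref{lem:nc}, the coefficient of $u^m$ in $\Psi(f)$ is nonzero for some $m<s$. This coefficient is the $(m,0)$ entry of $f(M_1(t),\dots,M_n(t))$. In a product of the matrices $M_i(t)$ the exponents telescope, so this entry is a form of degree $m$ in $b_1,\dots,b_n$ over $\F$. By \eqref{eq:clear}, it vanishes at no more than $m(n-1)<ns$ of the points $0,\dots,ns-1$, none of which is a pole of any $M_i(t)$. This proves the first assertion.

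The second follows because $f(T_1,\dots,T_n)=\bigoplus_a f(M_1(a),\dots,M_n(a))$, and each entry of $T_i$ is an explicit rational number with $O(s\log(2ns))$ bits.
\end{proof}

\appendix

\section{Returning to the origin}\label{sec:origin}

Nothing above depends on this appendix. It recovers the particular generator of~\cite{BLMSSS26} from Lemma~\ref{lem:descent}. Moving the base point back to the origin costs one determinant, which is their Wronskian up to a constant factor, and the last step of the proof is theirs.

\begin{proposition}[{\cite[Theorem 4.1]{BLMSSS26}}]
Let $L(t)=(\ln(1+it))_{i\in[n]}\in\F[[t]]^n$. If $f\in\F[x]$ is nonzero and $\dim\pds f\le r$, then $t^{nr^2+r}$ does not divide $f(L(t))$.
\end{proposition}
\begin{proof}
We may assume that $\dim\pds f=r$. Replace $t+i$ by $t+1/i$ in the definitions of $b_i$ and $Q$. The poles are still distinct, so Sections~\ref{sec:derivation} and~\ref{sec:descent} and equation \eqref{eq:clear} remain valid. Now $P_i=L_i(t)-L_i(t-u)$ in $\F[[t,u]]$.

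Let $f_r=f(-x)$, and let $f_1,\dots,f_{r-1}$ be a basis for the span of its derivatives of positive order. Let $R$ be the $r\times r$ matrix whose $j$-th column lists the coefficients of $1,u,\dots,u^{r-1}$ in $\Phi(f_j)$. Lemma~\ref{lem:descent} says that $R$ has trivial kernel over $\K$. By \eqref{eq:clear}, $Q^{\binom r2}\det R$ is a polynomial of degree at most $(n-1)\binom r2$. So $\det R$ is not divisible by $t^{nr^2+1}$ in $\F[[t]]$.

Taylor's formula gives $f(L(t)-x)=f_r+\sum_{j<r}c_jf_j$ with $c_j\in\F[[t]]$. Substituting $x_i=P_i$, we get
\[
f(L(t-u))=\Phi(f_r)+\sum_{j<r}c_j\Phi(f_j).
\]
Hence $\det R$ is unchanged if we replace its last column by the coefficients of $1,u,\dots,u^{r-1}$ in $f(L(t-u))$. If $t^{nr^2+r}$ divided $f(L(t))$, then $t^{nr^2+1}$ would divide this column, a contradiction.
\end{proof}

\end{document}
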